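\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}

\title{Cubes of weights and positively curved GKM-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goertsches and Wiemeler showed that an orientable GKM$_3$-manifold with an invariant metric of positive sectional curvature has the real cohomology ring and Pontryagin classes of a compact rank one symmetric space, which in the GKM$_4$ case is a sphere or a complex projective space.

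We give a short proof of this theorem. It rests on the observation that the weights on two sides of a triangle in the GKM graph, taken with both signs, are the vertices of disjoint cubes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Compact manifolds of positive sectional curvature are far from being classified, and much of what is known about their topology assumes an isometric torus action. Typically one shows that the manifold, or a fixed point component in it, resembles a compact rank one symmetric space (CROSS); see for example \cite{GS}, \cite{Wi}, \cite{KWW}, \cite{Ni} and \cite{NW}. For actions of GKM type, Goertsches and Wiemeler obtained such a result with no hypothesis tying the rank of the torus to the dimension of the manifold. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{GW}}]\label{thm:main}
Let a torus act isometrically, with finitely many fixed points, on a compact connected orientable Riemannian manifold $M$ with positive sectional curvature and $H^{\odd}(M;\R)=0$.
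\begin{enumerate}
\item If the action is GKM$_4$, then $H^*(M;\R)\cong H^*(K;\R)$ as graded rings, where $K$ is $S^{2n}$ or $\C P^n$.
\item If the action is GKM$_3$, then $H^*(M;\R)\cong H^*(K;\R)$ as graded rings, where $K$ is a CROSS.
\end{enumerate}
In either case the isomorphism can be chosen to take the real Pontryagin classes of $M$ to those of $K$.
\end{theorem}

Here GKM$_j$ means that any $j$ weights at a fixed point are linearly independent, see Definition~\ref{def:gkm}. We also recover the following consequence.

\begin{cor}[{\cite[Corollary 1.2]{GW}}]\label{cor:complex}
If, in part (2), the action preserves an almost complex structure, then one can take $K=\C P^n$.
\end{cor}

As in \cite{GW}, we show that the GKM graph of $M$ is that of a linear action on a CROSS. It is not hard to see that all pairs of vertices are joined by the same number $k$ of edges. The difficulty is to determine $k$ and the labels when there are at least three vertices. In \cite{GW} one sign is chosen for each weight, so that the identities between weights carry unknown signs and permutations. A permutation group is constructed to show that $k$ is a power of two, and two sign computations give $k\leq 4$. A computation on four vertices shows that $k=4$ allows only three fixed points, and two more identify the labels for $k=2$ and $k=4$ (see \cite[5.8--5.14]{GW}). Later work builds on this argument. Krishnan and Wiemeler \cite{KW} note that it applies to each component of the graph without equivariant formality. Kennard, Wiemeler and Wilking \cite{KWW} prove a more general recognition theorem, and describe their treatment of its GKM case as an adaptation of the techniques of \cite{GW}.

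We keep both signs of every weight and regard the weights as a configuration of points. Given three vertices, the $4k$ points belonging to two sides of the triangle contain no three-term arithmetic progression. In a few lines this forces them to split into cubes with $2^k$ vertices each, whose edge vectors are the weights on the third side (Lemma~\ref{lem:cubes}). Hence
\[
2^k \text{ divides } 4k,
\]
so that $k\in\{1,2,4\}$. The same lemma gives the labels. For $k=2$ there are two opposite squares, which are the weights of $\HH P^2$. For $k=4$ there is a single cube centered at the origin; its two halves are the half-spin weights of $\OO P^2$, and it leaves no room for a fourth vertex. This replaces all the computations listed above. The geometric input is also smaller. Frankel's theorem and the localization formula take the place of the classification results for four-dimensional $T^2$-manifolds, such as \cite{GS} and \cite{OR}, used in \cite{GW}.

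From \cite{GW} we take the comparison with linear actions, the use of two-dimensional faces, and the argument for $k=1$. The main step of Lemma~\ref{lem:cubes} is a signed counterpart of \cite[Sublemma 5.9]{GW}. The divisibility argument is analogous to the count of dimensions of Clifford modules in a classical proof of Hurwitz's theorem, see \cite[Section 2]{Ba}. Applying Frankel's theorem and the localization formula to fixed point sets is standard.

Section~\ref{sec:gkm} contains the results we quote, and Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to a statement about graphs. The linear actions are listed in Section~\ref{sec:models}. The proof itself is in Section~\ref{sec:graph}.

\section{GKM theory}
\label{sec:gkm}

Cohomology is taken with real coefficients. Let $T$ be a compact torus with Lie algebra $\mft$, acting on a compact connected orientable manifold $M$ of positive dimension. At an isolated fixed point the tangent space is a sum of $n=\frac12\dim M$ invariant planes. Their \emph{weights} are nonzero elements of $\mft^*$, defined up to sign.

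\begin{definition}\label{def:gkm}
Let $j\geq 2$. The action is \emph{GKM$_j$} if $H^{\odd}(M)=0$, the fixed point set $M^T$ is finite, and at each fixed point any $j$ or fewer of the $n$ weights are linearly independent.
\end{definition}

The words ``or fewer'' matter only for $n<j$. They are implicit in \cite{GW}; without them $\SU(3)/T^2$ would be GKM$_4$ for trivial reasons.

Consider a GKM$_2$ action. It has fixed points, because $\chi(M)>0$. Every fixed point component of a subtorus is a compact orientable invariant submanifold, and is totally geodesic for any invariant metric. If $\alpha$ is a weight at $p\in M^T$, then the fixed point component through $p$ of the subtorus with Lie algebra $\ker\alpha$ is a two-sphere. It contains exactly one other fixed point, and its weight there is again $\pm\alpha$. The \emph{GKM graph} $\Gamma_M$ has the fixed points as vertices and these spheres as edges, labeled by $\pm\alpha$. Two distinct spheres can meet only in fixed points, since their subtori either coincide or generate $T$.

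The following is the standard description of the cohomology, see \cite[Theorem 7.2]{GKM} and \cite[Theorem 3.10.4 and Corollary 4.2.3]{AP}. The last assertion is the product formula for the equivariant Pontryagin class of the representation $T_pM$.

\begin{theorem}\label{thm:gkm}
For a GKM$_2$ action, restriction to $M^T$ identifies the graded $S(\mft^*)$-algebra $H_T^*(M)$ with the algebra of all $(f_p)\in\bigoplus_{p\in M^T}S(\mft^*)$ such that $\alpha$ divides $f_p-f_q$ whenever an edge labeled $\pm\alpha$ joins $p$ and $q$. Moreover,
\[
H^*(M)\cong H^*_T(M)/\mft^*\cdot H^*_T(M),
\]
and the total Pontryagin class of $M$ is represented by the tuple $f_p=\prod(1+\alpha^2)$, where $\alpha$ runs over the $n$ weights at $p$.
\end{theorem}

In degree zero this shows that $\Gamma_M$ is connected. We need two more classical results.

\begin{theorem}[Localization formula for the class $1$, \cite{AB}, \cite{BV}]\label{thm:loc}
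Let $N$ be a closed oriented $T$-manifold of positive dimension with finitely many fixed points. Let $e_p$ be the product of the weights of $T_pN$, with signs compatible with the orientation. Then $\sum_{p\in N^T}1/e_p=0$ as a rational function on $\mft$.
\end{theorem}

\begin{theorem}[Frankel \cite{Fr}]\label{thm:frankel}
In a closed connected Riemannian manifold $N$ of positive sectional curvature, two closed totally geodesic submanifolds intersect if the sum of their dimensions is at least $\dim N$.
\end{theorem}

\section{Outline of the proof}
\label{sec:outline}

Replacing $T$ by a finite covering torus changes neither $\mft$ nor the labeled graph $\Gamma_M$, and we will do so freely. In Section~\ref{sec:graph} we prove:

\begin{theorem}\label{thm:graph}
Let $M$ be an orientable GKM$_3$-manifold with an invariant metric of positive sectional curvature. Then $\Gamma_M$ is isomorphic, as a labeled graph, to the graph of a GKM$_2$ action of a finite cover of $T$ on a simply connected CROSS $K$. If $M$ is GKM$_4$, then $K$ is a sphere or a complex projective space.
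\end{theorem}

Theorem~\ref{thm:main} follows at once, because Theorem~\ref{thm:gkm} expresses both the cohomology ring and the total Pontryagin class in terms of the labeled graph.

We record the graph as follows. For distinct vertices $p,q$ let $k_{pq}$ be the number of edges between them, and let
\[
W_{pq}=W_{qp}=-W_{pq}\subset\mft^*
\]
be the set of their labels, \emph{taken with both signs}. As the weights at $p$ are pairwise independent, $W_{pq}$ has $2k_{pq}$ elements and the union $W_p=\bigcup_{q\neq p}W_{pq}$ is disjoint. If the vertices are numbered $v_0,\dots,v_m$, we write $W_{ij}$ for $W_{v_iv_j}$.

\section{Linear actions on compact rank one symmetric spaces}
\label{sec:models}

We recall the standard examples; compare \cite[Section 4]{GW}. The parameters $a_i\in\mft^*$ below are rational with respect to the weight lattice. After passing to a finite cover of $T$, they are the differentials of characters $\chi_i$.

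In each example $K$ we name $\dim H^*(K)$ fixed points $v_i$, and we assume that the listed weights at each $v_i$ are nonzero and pairwise independent. Then the $v_i$ are isolated fixed points, and there are no others because $\dim H^*(K^T)\leq\dim H^*(K)$ \cite[Section 3.10]{AP}. So the action is GKM$_2$.

\subsection{The spheres}
Let $T$ act on $S^{2n}=\C^n\cup\{\infty\}$ through $\chi_1,\dots,\chi_n$, and put $v_0=0$, $v_1=\infty$. The edges are the compactified coordinate axes, so
\begin{equation}\label{eq:S}
W_{01}=\{\pm a_1,\dots,\pm a_n\}.
\end{equation}

\subsection{The complex and quaternionic projective spaces}
Let $T$ act on $\C P^m$ or $\HH P^m$ by $t\cdot[z_0:\dots:z_m]=[\chi_0(t)z_0:\dots:\chi_m(t)z_m]$, and let $v_0,\dots,v_m$ be the coordinate points. The projective line through $v_i$ and $v_j$ is the one-point compactification of $\C$ or $\HH$, with the action $z\mapsto\chi_j(t)z\chi_i(t)^{-1}$. Hence, for all $i\neq j$,
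\begin{align}
W_{ij}&=\{\pm(a_i-a_j)\} &&\text{for }\C P^m,\label{eq:C}\\
W_{ij}&=\{\pm a_i\pm a_j\} &&\text{for }\HH P^m.\label{eq:H}
\end{align}

\subsection{The Cayley plane}
The group $\Spin(8)\subset F_4$ fixes the three coordinate points $v_0,v_1,v_2$ of $\OO P^2$. The three projective lines joining them are the one-point compactifications of the vector representation and the two half-spin representations, see \cite[Sections 3.4 and 4.2]{Ba}. Map a finite cover of $T$ to the maximal torus of $\Spin(8)$ so that the standard coordinates pull back to $a_1,\dots,a_4$. Then, with $\eps_i=\pm1$,
\begin{equation}\label{eq:O}
\begin{split}
W_{01}&=\{\pm a_1,\dots,\pm a_4\},\\
W_{02}&=\bigl\{\textstyle\frac12\sum\eps_ia_i \bigm| \prod\eps_i=1\bigr\},\\
W_{12}&=\bigl\{\textstyle\frac12\sum\eps_ia_i \bigm| \prod\eps_i=-1\bigr\}.
\end{split}
\end{equation}

\section{The GKM graph in positive curvature}
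\label{sec:graph}

Throughout this section $M$ is as in Theorem~\ref{thm:graph}. The curvature is used only in the first lemma.

\begin{lemma}\label{lem:face}
Consider two edges at a vertex $p$, with labels $\pm\alpha$ and $\pm\beta$. Let $N$ be the fixed point component through $p$ of the subtorus with Lie algebra $\mft'=\ker\alpha\cap\ker\beta$. Then the vertices and edges lying in $N$ form a cycle of length two or three which contains the given edges. If the length is three, then the third label is $\pm(\beta+\alpha)$ or $\pm(\beta-\alpha)$.
\end{lemma}

\begin{proof}
By the GKM$_3$ condition, $\pm\alpha$ and $\pm\beta$ are the only weights at $p$ which vanish on $\mft'$, so $\dim N=4$. An edge at a vertex of $N$ lies in $N$ if and only if its label vanishes on $\mft'$. Hence each vertex of $N$ is on exactly two edges of $N$, and these edges form disjoint cycles. Now $N$ is positively curved and its edges are totally geodesic surfaces. By Theorem~\ref{thm:frankel} any two of them share a vertex. So there is only one cycle, and its length is at most three.

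If it is a triangle with third label $\pm\gamma$, then Theorem~\ref{thm:loc} gives
\[
\frac1{\alpha\beta}\pm\frac1{\alpha\gamma}\pm\frac1{\beta\gamma}=0
\]
for some choice of signs, that is, $\gamma\pm\beta\pm\alpha=0$.
\end{proof}

We will work with the following three rules.
\begin{enumerate}
\item[(T)] If $p,q,r$ are distinct, $\alpha\in W_{pq}$ and $\beta\in W_{pr}$, then $\beta+\alpha$ or $\beta-\alpha$ lies in $W_{qr}$.
\item[(P)] No $W_p$ contains a progression $x-u,\ x,\ x+u$ with $u\neq0$.
\item[(S)] If $y,z\in W_p$, then the sum $y+z$ is not in $W_p$.
\end{enumerate}
Rule (T) follows from Lemma~\ref{lem:face}. For the other two, let $y,z\in W_p$ with $y\neq\pm z$. Then $y,z$ are independent and $\pm y,\pm z$ are the only elements of $W_p$ in their span, so neither $\frac12(y+z)$ nor $y+z$ lies in $W_p$. Together with $0\notin W_p$ and $2y\notin W_p$, this gives (P) and (S).

The next lemma is the heart of the proof.

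\begin{lemma}\label{lem:cubes}
Let $p,q,r$ be distinct vertices with $k=k_{pq}\geq1$. Write $W_{pq}=\{\pm\alpha_1,\dots,\pm\alpha_k\}$ and $X=W_{pr}\cup W_{qr}$. Then there is a set $C=-C\subset\mft^*$ such that
\[
C\times\{\pm1\}^k\longrightarrow X,\qquad (c,\eps)\longmapsto c+\frac12\sum_{i=1}^k\eps_i\alpha_i
\]
is a bijection. Changing a single sign $\eps_i$ interchanges $W_{pr}$ and $W_{qr}$.
\end{lemma}

\begin{proof}
Since $X\subset W_r$, rule (P) applies to $X$. Let $x\in X$. By (T) and (P), exactly one of the points $x\pm\alpha_i$ lies in $X$. Denote it by
\[
s_ix=x-\eps_i(x)\alpha_i,\qquad \eps_i(x)=\pm1.
\]
Then $\eps_i(s_ix)=-\eps_i(x)$, and by (T) the involution $s_i$ interchanges $W_{pr}$ and $W_{qr}$.

We claim that $\eps_j(s_ix)=\eps_j(x)$ for $j\neq i$. Write $s_ix=x+u$ and $s_jx=x+v$; note that $v\neq 0$ and $u\neq v$. If the claim fails, then $s_js_ix=x+u-v$. The point $s_is_jx$ is $x+v+u$ or $x+v-u$. Accordingly, $X$ contains one of the progressions
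\[
x+u-v,\quad x+u,\quad x+u+v\qquad\text{or}\qquad x+u-v,\quad x,\quad x-u+v,
\]
which contradicts (P).

So $s_i$ changes the $i$-th entry of $\eps(x)=(\eps_1(x),\dots,\eps_k(x))$ and no other. It therefore preserves the center
\[
c(x)=x-\frac12\sum_{j=1}^k\eps_j(x)\alpha_j.
\]
Put $C=c(X)$. The map $x\mapsto(c(x),\eps(x))$ from $X$ to $C\times\{\pm1\}^k$ is injective by the last formula, and it is surjective because the $s_i$ change the signs one at a time. Its inverse is the map in the statement. Finally, $X=-X$ gives $\eps(-x)=-\eps(x)$, hence $c(-x)=-c(x)$.
\end{proof}

\begin{lemma}\label{lem:k}
All pairs of vertices are joined by the same number $k\geq1$ of edges. If there are at least three vertices, then $k\in\{1,2,4\}$, and if in addition $M$ is GKM$_4$, then $k=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cubes}, $k_{pq}\geq1$ implies $k_{pr}=k_{qr}$ for every third vertex $r$. So any two neighbors of a vertex are adjacent. As $\Gamma_M$ is connected, any two vertices are adjacent, and then the same equality shows that all $k_{pq}$ agree.

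Given three vertices $p,q,r$, counting the points of $X$ in Lemma~\ref{lem:cubes} yields
\begin{equation}\label{eq:count}
4k=2^k\cdot\# C.
\end{equation}
Hence $k\in\{1,2,4\}$. If $k\geq2$, then changing two signs takes a point $x\in W_{pr}$ to a point $y=x\pm\alpha_1\pm\alpha_2\in W_{pr}$. This is a nontrivial linear relation between at most four weights at $p$, so $M$ is not GKM$_4$.
\end{proof}

\begin{lemma}\label{lem:disjoint}
The sets $W_{pq}$ belonging to different pairs $\{p,q\}$ are disjoint.
\end{lemma}

\begin{proof}
We know this for pairs with a common vertex. Suppose that $x\in W_{pq}\cap W_{rs}$, where $p,q,r,s$ are distinct. By Lemma~\ref{lem:k} and (T) there is $\alpha\in W_{pr}$ with $x+\alpha\in W_{qr}$. Then $x$, $\alpha$ and $x+\alpha$ all lie in $W_r$, contrary to (S).
\end{proof}

It remains to read off the labels. Let $v_0,\dots,v_m$ be the vertices. In the next three lemmas we assume $m\geq2$.

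\begin{lemma}\label{lem:C}
If $k=1$, then the labels have the form \eqref{eq:C}.
\end{lemma}

\begin{proof}
Put $a_0=0$ and pick $a_1\in W_{01}$. For $j\geq2$ use (T) to choose $a_j\in W_{0j}$ with $a_j-a_1\in W_{1j}$. Suppose that $a_i-a_j\notin W_{ij}$ for some $2\leq i<j$. Then (T), applied at $v_0$ and at $v_1$, shows that $a_i+a_j$ and $a_i+a_j-2a_1$ are the two elements of $W_{ij}$. They are opposite, so $a_i+a_j=a_1$. This contradicts (S) at $v_0$.
\end{proof}

\begin{lemma}\label{lem:H}
If $k=2$, then the labels have the form \eqref{eq:H}.
\end{lemma}

\begin{proof}
Each set $W_{pq}=\{\pm\alpha_1,\pm\alpha_2\}$ can be written as $\{\pm a\pm b\}$. Up to order and signs, the only way to do so is $a=\frac12(\alpha_1+\alpha_2)$, $b=\frac12(\alpha_1-\alpha_2)$. Thus $W_{pq}$ and the two-element set $D_{pq}=\{[a],[b]\}\subset\mft^*/\{\pm1\}$ determine each other.

Let $r$ be a third vertex. By \eqref{eq:count} we have $C=\{c,-c\}$ in Lemma~\ref{lem:cubes}. The square with center $c$ has the pairs of opposite vertices $c\pm a$ and $c\pm b$. Hence one of the sets $W_{pr}$, $W_{qr}$ is $\{\pm c\pm a\}$ and the other is $\{\pm c\pm b\}$. In other words:
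\begin{enumerate}
\item[$(*)$] $D_{pq}$, $D_{pr}$, $D_{qr}$ are the three two-element subsets of a three-element set.
\end{enumerate}
So we can write $D_{ij}=\{[a_i],[a_j]\}$ for $0\leq i<j\leq2$. For $j\geq3$, the set $D_{0j}$ meets both $D_{01}$ and $D_{02}$ by $(*)$, and differs from $D_{12}$ by Lemma~\ref{lem:disjoint}. It therefore contains $[a_0]$, say $D_{0j}=\{[a_0],[a_j]\}$. Now $(*)$, applied to $v_0,v_i,v_j$, gives $D_{ij}=\{[a_i],[a_j]\}$ for all $1\leq i<j$.
\end{proof}

\begin{lemma}\label{lem:O}
If $k=4$, then $m=2$ and the labels have the form \eqref{eq:O}.
\end{lemma}

\begin{proof}
Write $W_{01}=\{\pm a_1,\dots,\pm a_4\}$ and apply Lemma~\ref{lem:cubes} to $v_0,v_1,v_j$ with $j\geq2$. By \eqref{eq:count} the set $C=-C$ has one element, so $C=\{0\}$. Hence one of the sets $W_{0j}$, $W_{1j}$ consists of the points $\frac12\sum\eps_ia_i$ with $\prod\eps_i=1$, and the other of those with $\prod\eps_i=-1$. Their union does not depend on $j$, so $m=2$ by Lemma~\ref{lem:disjoint}. Replacing $a_1$ by $-a_1$ if necessary, we obtain \eqref{eq:O}.
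\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
If $m=1$, then the labels have the form \eqref{eq:S}. If $m\geq2$, then by Lemmas~\ref{lem:k} and \ref{lem:C}--\ref{lem:O} they have the form \eqref{eq:C}, \eqref{eq:H} or \eqref{eq:O}, and only \eqref{eq:C} occurs when $M$ is GKM$_4$. In each case the $a_i$ are rational combinations of weights, so they define one of the actions of Section~\ref{sec:models}. Its weights at each $v_i$ are those of $M$. It is therefore GKM$_2$, and its labeled graph is $\Gamma_M$.
\end{proof}

By Section~\ref{sec:outline}, this proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
Suppose that two edges join $p$ and $q$. The manifold $N$ of Lemma~\ref{lem:face} then has only the fixed points $p$ and $q$, and both $N$ and the two edges are almost complex. If $\alpha,\beta$ are the complex weights of $N$ at $p$, those at $q$ are $-\alpha,-\beta$. Theorem~\ref{thm:loc} gives $2/(\alpha\beta)=0$, which is absurd. So $k=1$, and $K$ is $S^2=\C P^1$ or, by Lemma~\ref{lem:C}, a complex projective space of higher dimension.
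\end{proof}

\end{document}
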